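\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Gg}{\mathsf G}
\newcommand{\Hh}{\mathsf H}
\newcommand{\Ii}{\mathsf I}
\newcommand{\Ff}{\mathsf F}
\newcommand{\Tt}{\mathsf T}
\newcommand{\KK}{\mathcal K}
\newcommand{\ILS}{\mathrm{ILS}}
\newcommand{\ILSc}{\mathrm{ILS}^{\mathrm c}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ev}{\mathrm{ev}}
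\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Gerbes and Inner Local Systems]{Gerbes, Inner Local Systems,
and the Coarse Space of a Groupoid.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupercio and Uribe showed that a gerbe on an orbifold determines an inner
local system on its twisted sectors. We find the kernel and the image of
this construction for every topological groupoid. For an orbifold, or any
proper Lie groupoid, with coarse space $X$, a gerbe has trivial inner local
system exactly when it comes from $X$. An inner local system comes from a
gerbe exactly when a bicharacter of the isotropy groups and a class in
$H^4(X;\Z)$ both vanish. Every torsion class of degree four on every finite
complex occurs as such an obstruction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Two kinds of twisting appear in the topology of orbifolds.
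Orbifold $K$-theory is twisted by gerbes. Chen--Ruan cohomology is twisted
by Ruan's \emph{inner local systems} \cite{Ruan}, which are flat line bundles
on the twisted sectors compatible with the multiplication of loops. Lupercio
and Uribe related the two. Having identified the twisted sectors with the
constant loops in the loop groupoid, they proved that a gerbe on an \'etale
groupoid $\Gg$ determines a line bundle on the inertia groupoid $\wedge\Gg$,
and that for an orbifold this bundle is an inner local system
\cite[Thm.~6.4.2, Cor.~6.4.3]{LU}. We call their construction
\emph{transgression} and denote it by $\tau$.

Ruan raised the question whether every inner local system arises in this way
\cite[after Thm.~4.5]{Ruan2}. Pan, Ruan and Yin \cite[\S3]{PRY} record that
the answer is negative, referring to the computation by Adem and Pan
\cite{AP} of the gerbes on some toroidal orbifolds. Transgression has also
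been studied for gerbes with connection \cite{LU2,TX} and for orbispaces
\cite{BSS}. As far as we know, neither its image nor its kernel has been
described in general. Our aim is to describe both.

\subsection{} An inner local system $L$ gives a central extension of every
isotropy group. The group acts on this extension in two ways, as a group of
arrows of $\wedge\Gg$ and by conjugation. The difference is a bicharacter
$\beta(L)$, and we call $L$ \emph{crossed} if $\beta(L)$ vanishes. Let $\Gg$
be a proper Lie groupoid, for instance an orbifold, and let
$\pi\colon B\Gg\to X$ be the map from its classifying space to its coarse
space. We prove that the group of crossed inner local systems is
$$\ILSc(\Gg)\cong H^4(X,B\Gg;\Z),$$
and that transgression is the connecting homomorphism of the pair. Thus
$$H^3(X;\Z)\xrightarrow{\pi^*}H^3(B\Gg;\Z)\xrightarrow{\tau}\ILSc(\Gg)
\xrightarrow{\omega}H^4(X;\Z)\xrightarrow{\pi^*}H^4(B\Gg;\Z)$$
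is exact, and \emph{$L$ comes from a gerbe if and only if $\beta(L)=0$ and
$\omega(L)=0$} (Theorem \ref{thmLie}). There is a corresponding sequence for
every topological groupoid, with $X$ replaced by the sheaf of orbits
(Theorem \ref{thmgeneral}).

For orbifolds we go further. We decide which systems come from flat gerbes,
the ones used to twist quantum cohomology in \cite{PRY}. In the compact case
we also answer Ruan's question for his original definition, where no
multiplication is specified, by a criterion on holonomy
(Theorem \ref{thmholonomy}). Finally we show that $\omega$ obeys no general
restriction other than being torsion (Theorem \ref{thmrealization}).

\subsection{} Several ideas used here come from elsewhere. For a single
group, the crossed condition and its relation to $H^2$ are familiar from
Turaev's crossed group-algebras \cite{Turaev}. For a surjection of groups,
relative $H^3$ was described by crossed modules by Loday, Ratcliffe and
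Huebschmann \cite{Loday,Ratcliffe,Huebschmann}. Theorem \ref{thmgeneral} is
an analogue of their exact sequence for the map from a stack to its sheaf of
isomorphism classes, a map which is always a gerbe \cite[Rem.~3.19]{LMB}.
Computing $\Ext$ by sheafifying a functorial partial resolution is a method
of Grothendieck \cite{SGA7}, and the shuffle formula for transgression can be
found in \cite{Willerton}. The remaining difficulty is that the isotropy
groups jump, so that an orbifold is usually not a gerbe over its coarse
space. It becomes one if surjections of compact spaces are allowed as covers.
By theorems of Dyckhoff and of Clausen and Scholze, this change does not
affect the cohomology that we need.

\subsection{} Section 2 contains the definitions. In section 3 we treat
discrete groupoids, by means of a small chain complex whose cocycles are the
inner local systems. In section 4 we sheafify this complex and obtain the
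theorem for topological groupoids. Section 5 deals with proper groupoids, and
section 6 with orbifolds and examples. The comparison between the two kinds
of covers is in the appendix.

\section{Groupoids}

\subsection{} We follow the conventions of \cite{LU}. A topological groupoid
$\Gg$ has objects $\Gg_0$, arrows $\Gg_1$, and source and target maps $s,t$.
The product $vw$ is defined when $t(v)=s(w)$, and $\Gg_n$ is the space of
composable $n$-tuples. We write $\Gg_x$ for the isotropy group at $x$,
$\Ii\subset\Gg_1$ for the union of these groups, and $\Ii_n$ for the space of
$n$-tuples in a common isotropy group. For $a\in\Gg_{s(v)}$ put
$a^v=v^{-1}av$. The inertia groupoid $\wedge\Gg$ is the action groupoid of
this action of $\Gg$ on $\Ii$. An orbifold is a proper \'etale Lie groupoid,
not necessarily effective.

Let $A$ be a topological abelian group, written additively. The main cases
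are the circle $\T$ and the circle with the discrete topology $\T^\delta$.
By $H^n(\Gg;A)$ we mean the cohomology of the nerve $\Gg_\bullet$ with
coefficients in the sheaves of continuous $A$-valued functions, and likewise
for a space. Gerbes are classified by $H^2(\Gg;\T)$, and flat gerbes by
$H^2(\Gg;\T^\delta)$. A central extension $\widetilde\Gg$ of $\Gg$ by $A$,
with $\widetilde\Gg_1\to\Gg_1$ a principal bundle, has a class in
$H^2(\Gg;A)$. Every class is of this form after $\Gg$ is replaced by its
pullback to an open cover of $\Gg_0$.

\subsection{} We use the definition of \cite[\S3.1]{PRY}, in which the
multiplication is part of the structure.

\begin{definition}
An \emph{inner local system} on $\Gg$ with values in $A$ is a principal
$A$-bundle $L\to\Ii$ with continuous maps
$$L_a\times L_b\to L_{ab},\quad(\ell,m)\mapsto\ell m,\qquad\qquad
L_a\to L_{a^v},\quad\ell\mapsto\ell^v,$$
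which are $A$-equivariant in each variable and satisfy
\begin{equation}\label{axioms}
(\ell m)n=\ell(mn),\qquad(\ell^v)^w=\ell^{vw},\qquad(\ell m)^v=\ell^vm^v.
\end{equation}
The isomorphism classes form a group $\ILS(\Gg;A)$ under tensor product. We
omit $A$ from the notation when $A=\T$.
\end{definition}

The restriction $L_x$ of $L$ to $\Gg_x$ is a central extension of $\Gg_x$ by
$A$. Its unit and inverse give the trivialization on the untwisted sector and
the pairing between inverse sectors that Ruan requires. On an orbifold
flatness is automatic (Lemma \ref{lemflat}).

A \emph{character} of $\Gg$ is a continuous map $\Ii\to A$ that is additive
on each isotropy group and invariant under conjugation by all arrows. A
\emph{bicharacter} is a continuous invariant map $\Ii_2\to A$ that is
additive in each variable. They form groups $\Ch(\Gg;A)$ and $\Bi(\Gg;A)$.

\begin{definition}
The \emph{defect} of $L$ is the function $\beta=\beta(L)\colon\Ii_2\to A$
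given by
$$\ell^b=m^{-1}\ell m+\beta(a,b),\qquad\ell\in L_a,\ m\in L_b.$$
We say that $L$ is \emph{crossed} if $\beta=0$. The crossed systems form a
subgroup $\ILSc(\Gg;A)$.
\end{definition}

Both $\ell\mapsto\ell^b$ and $\ell\mapsto m^{-1}\ell m$ are actions of
$\Gg_x$ by automorphisms of $L_x$ that fix $A$ and cover conjugation. Hence
$\beta$ is additive in $a$, and then also in $b$. It is invariant because
arrows act by isomorphisms. So $\beta$ is a bicharacter.

The \emph{transgression} of a central extension $\widetilde\Gg$ is
$L=\widetilde\Gg_1|_{\Ii}$, with its given product and with
$\ell^v=\tilde v^{-1}\ell\tilde v$ for any lift $\tilde v$ of $v$. It is
crossed by construction. If $\widetilde\Gg$ is given by a cocycle $\theta$,
then $v$ acts on $L_a$ by $\theta(a,v)-\theta(v,a^v)$, which is the formula
of \cite[\S6.4]{LU}.

\section{Discrete Groupoids}

\subsection{}\label{seccomplex} Let $\Hh$ be a discrete groupoid. Let $C$ be
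the chain complex of its nerve, with generators $[v_1|\cdots|v_n]$ in degree
$n\geq1$. Let $\overline C\subset C$ be the subcomplex with
$\overline C_0=0$, $\overline C_1=\ker\partial$ and $\overline C_n=C_n$ for
$n\geq2$. Then $C/\overline C$ is quasi-isomorphic to $\Z[\pi_0\Hh]$.

We define a second complex $E$ of free abelian groups, in degrees $1,2,3$.
Below, $a,b,c$ lie in one isotropy group $\Hh_x$, the arrow $v$ starts at
$x$, and $w$ starts at $t(v)$. The generators of $E_1$ are symbols $\gen a$.
There are two kinds of generators of $E_2$ and four kinds of generators of
$E_3$, with boundaries
\begin{align*}
\partial\gen{a,b}&=\gen a+\gen b-\gen{ab},\\
\partial\gen{a;v}&=\gen a-\gen{a^v},\\[4pt]
\partial\gen{a,b,c}&=\gen{b,c}-\gen{ab,c}+\gen{a,bc}-\gen{a,b},\\
\partial\gen{a;v,w}&=\gen{a;vw}-\gen{a;v}-\gen{a^v;w},\\
\partial\gen{a,b;v}&=\gen{a;v}+\gen{b;v}-\gen{ab;v}+\gen{a^v,b^v}-\gen{a,b},\\
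\partial\{a,b\}&=\gen{a;b}-\gen{a,b}+\gen{b,a^b}.
\end{align*}
Let $E'\subset E$ be the subcomplex obtained by leaving out the generators
$\{a,b\}$. Define $\phi\colon E\to\overline C$ by
\begin{gather*}
\phi\gen a=[a],\qquad\phi\gen{a,b}=[a|b],\qquad
\phi\gen{a;v}=[a|v]-[v|a^v],\\
\phi\gen{a,b,c}=[a|b|c],\qquad\phi\{a,b\}=0,\\
\phi\gen{a;v,w}=[a|v|w]-[v|a^v|w]+[v|w|a^{vw}],\\
\phi\gen{a,b;v}=[a|b|v]-[a|v|b^v]+[v|a^v|b^v].
\end{gather*}
Expanding, and using $av=va^v$, we find $\partial^2=0$ and
$\partial\phi=\phi\partial$. All of this is functorial in $\Hh$.

Given an abelian group $D$ and a homomorphism $\mu\colon E_2\to D$, define
operations on $\Ii\times D$ by
\begin{equation}\label{operations}
(a,u)(b,u')=(ab,\,u+u'-\mu\gen{a,b}),\qquad
(a,u)^v=(a^v,\,u-\mu\gen{a;v}).
\end{equation}
The three axioms \eqref{axioms} say that $\mu\partial$ vanishes on the three
kinds of generators of $E'_3$. The defect is then $-\mu\partial\{a,b\}$.
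Changing the trivialization changes $\mu$ by a coboundary. Therefore
$$H^2\Hom(E',D)=\ILS(\Hh;D),\qquad H^2\Hom(E,D)=\ILSc(\Hh;D).$$

\subsection{} In the next two proofs $D=\Q/\Z$, so that $\Hom(-,D)$ is exact
and faithful. We choose an object $x$ in each component of $\Hh$.

\begin{lemma}\label{lemdiscrete}
The map $\phi\colon E\to\overline C$ induces isomorphisms on $H_1$ and $H_2$.
\end{lemma}

\begin{proof}
Both groups $H_1$ are $\bigoplus_x\Hh_x^{\mathrm{ab}}$, and $\phi$ induces
the identity. For $H_2$ we dualize and consider
$$\prod_xH^2(\Hh_x;D)=H^2\Hom(\overline C,D)\xrightarrow{\phi^*}
\ILSc(\Hh;D)\longrightarrow\prod_xH^2(\Hh_x;D).$$
The second map restricts a cocycle to the generators $\gen{a,b}$ with
$a,b\in\Hh_x$. The composite is the identity, so it suffices to show that the
second map is injective.

Suppose that $L$ is crossed and that each extension $L_x$ has a splitting
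$r$. For $a,b\in\Hh_x$ we have $r(a)^b=r(b)^{-1}r(a)r(b)=r(a^b)$. Hence the
rule $r(a^v)=r(a)^v$, for $v$ starting at $x$, extends $r$ unambiguously to
all of $\Ii$. The extended section is multiplicative and invariant, so it
trivializes $L$.
\end{proof}

\begin{lemma}\label{lembichar}
The image $N$ of $\Z[\Ii_2]\to E_2/\partial E'_3$,
$(a,b)\mapsto\partial\{a,b\}$, is the quotient of $\Z[\Ii_2]$ by the
relations of additivity in each variable and invariance under conjugation.
\end{lemma}

\begin{proof}
Since $D$ is injective, the functions $\Ii_2\to D$ that factor through $N$
are exactly the defects of inner local systems. The functions that kill the
stated relations are the bicharacters. We must therefore show that every
bicharacter $\beta$ is a defect.

For each object $y$ choose an arrow $p_y\colon x\to y$ from the chosen object
of its component, and put $\bar v=p_{s(v)}\,v\,p_{t(v)}^{-1}\in\Hh_x$. Give
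$\Ii\times D$ the direct product multiplication and the action
$(a,u)^v=(a^v,u+\beta(\bar a,\bar v))$. This is an inner local system with
defect $\beta$.
\end{proof}

\section{Topological Groupoids}

\subsection{} Let $\Gg$ be any topological groupoid. We regard $\Gg$ and $A$
as sheaves on the site of topological spaces with open covers, using spaces
of cardinality less than a large strong limit cardinal. Nothing in this
section depends on that choice. \emph{The statements and proofs hold for a
groupoid $\Gg$ and an abelian group $A$ in the sheaves on any site}, with
torsors in place of principal bundles. We will use this in section 5.

For each object $S$ of the site, $\Gg(S)$ is a discrete groupoid. The
\emph{orbit sheaf} $Q$ is the sheaf associated to $S\mapsto\pi_0\Gg(S)$. We
apply \S\ref{seccomplex} to $\Gg(S)$ and sheafify, and keep the names
$C,\overline C,E,E',N,\phi$. Since sheafification is exact, Lemmas
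\ref{lemdiscrete} and \ref{lembichar} remain true, and $C/\overline C$ is
quasi-isomorphic to $\Z[Q]$.

Choose an injective resolution $A\to J^0\xrightarrow dJ^1\to\cdots$. For a
chain complex $M$ of abelian sheaves in degrees $\geq0$, let $\Ext^n(M,A)$
be the cohomology of the total complex of $\Hom(M,J)$. This group vanishes
if $H_i(M)=0$ for $i\leq n$. Consequently it depends only on the truncation
$$M_{\leq n}=(M_n/\partial M_{n+1}\to M_{n-1}\to\cdots).$$
We have $\Ext^n(C,A)=H^n(\Gg;A)$ and $\Ext^n(\Z[Q],A)=H^n(Q;A)$. The relative
groups
$$H^{n+1}(Q,\Gg;A):=\Ext^n(\overline C,A)$$
therefore fit in a long exact sequence
\begin{equation}\label{les}
\cdots\to H^n(Q;A)\to H^n(\Gg;A)\to H^{n+1}(Q,\Gg;A)\to H^{n+1}(Q;A)\to\cdots.
\end{equation}

\begin{lemma}\label{lemext}
There are natural isomorphisms
$$\Ext^1(E,A)\cong\Ch(\Gg;A),\quad\Ext^2(E,A)\cong\ILSc(\Gg;A),\quad
\Ext^2(E',A)\cong\ILS(\Gg;A).$$
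\end{lemma}

\begin{proof}
The first group is $\Hom(H_1E,A)$, which is $\Ch(\Gg;A)$. A $2$-cocycle on
$E'$ is a pair $\lambda\colon E_1\to J^1$, $\mu\colon E_2\to J^0$ with
$$d\lambda=0,\qquad d\mu=\lambda\partial,\qquad\mu\partial=0\ \text{ on }E'_3.$$
The coboundaries are the pairs $(df,f\partial)$ with $f\colon E_1\to J^0$.
To a cocycle we associate
$$L=\{(a,u)\in\Ii\times J^0\mid du=\lambda\gen a\}.$$
This is an $A$-torsor over $\Ii$, because $d\lambda=0$. The operations
\eqref{operations} preserve $L$ because $d\mu=\lambda\partial$, and they
satisfy \eqref{axioms} because $\mu\partial=0$. Adding $(df,f\partial)$ gives
an isomorphic system, by $(a,u)\mapsto(a,u+f\gen a)$. The defect is
$-\mu\partial\{a,b\}$, so $L$ is crossed exactly when $(\lambda,\mu)$ is a
cocycle on $E$.

Conversely, let $L$ be given. Since $H^1(\Ii;J^0)=0$, there is an
$A$-equivariant map $u\colon L\to J^0$. For $\ell\in L_a$ and $m\in L_b$ put
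\begin{equation}\label{inverse}
\begin{gathered}
\lambda\gen a=du(\ell),\qquad\mu\gen{a,b}=u(\ell)+u(m)-u(\ell m),\\
\mu\gen{a;v}=u(\ell)-u(\ell^v).
\end{gathered}
\end{equation}
These do not depend on $\ell$ and $m$, and they form a cocycle. Another
choice of $u$ differs by a map $\Ii\to J^0$, and changes the cocycle by a
coboundary. The two constructions are inverse to each other and take sums to
tensor products.
\end{proof}

\subsection{} By Lemma \ref{lemdiscrete}, $\phi$ is a quasi-isomorphism
$E_{\leq2}\to\overline C_{\leq2}$. With Lemma \ref{lemext} this gives
\begin{equation}\label{identifications}
H^2(Q,\Gg;A)\cong\Ch(\Gg;A),\qquad H^3(Q,\Gg;A)\cong\ILSc(\Gg;A).
\end{equation}

\begin{lemma}\label{lemtau}
Under \eqref{identifications}, the map $H^2(\Gg;A)\to H^3(Q,\Gg;A)$ of
\eqref{les} is transgression.
\end{lemma}

\begin{proof}
Let $\widetilde\Gg$ be a central extension of $\Gg$, and choose an
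$A$-equivariant map $u\colon\widetilde\Gg_1\to J^0$. The class of
$\widetilde\Gg$ is represented by the cocycle that is zero on $C_0$ and is
given on $C_1$ and $C_2$ by
$$\lambda[v]=du(\tilde v),\qquad
\mu[v|w]=u(\tilde v)+u(\tilde w)-u(\tilde v\tilde w).$$
If $\ell$ lies over $a$, then $\ell\tilde v=\tilde v\ell^v$, and so
$\mu[a|v]-\mu[v|a^v]=u(\ell)-u(\ell^v)$. Thus $(\lambda\phi,\mu\phi)$ is the
cocycle \eqref{inverse} of the transgressed system.

A general class is represented by a central extension of the pullback $\Gg'$
of $\Gg$ along some epimorphism $U\to\Gg_0$. The functor $\Gg'(S)\to\Gg(S)$
is fully faithful, and every object is locally in its image. The homology of
a discrete groupoid is the sum over its components of the homology of the
isotropy groups. Hence $\Gg'\to\Gg$ induces isomorphisms on $Q$ and on the
homology sheaves of $C$. It therefore induces isomorphisms on all terms of
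\eqref{les} and \eqref{identifications}, and the general case follows by
naturality.
\end{proof}

In the same way, $H^1(\Gg;A)\to\Ch(\Gg;A)$ sends a principal bundle to the
action of the isotropy groups on its fibres. We arrive at the general form of
our result.

\begin{theorem}\label{thmgeneral}
For every topological groupoid $\Gg$ and every $A$ there are natural exact
sequences
\begin{multline*}
0\to H^1(Q;A)\to H^1(\Gg;A)\to\Ch(\Gg;A)\to H^2(Q;A)\to H^2(\Gg;A)\\
\xrightarrow{\ \tau\ }\ILSc(\Gg;A)\xrightarrow{\ \omega\ }H^3(Q;A)\to H^3(\Gg;A)
\end{multline*}
and
$$0\to H^3(Q,\Gg;A)\to\ILS(\Gg;A)\xrightarrow{\ \beta\ }\Bi(\Gg;A)\to
H^4(Q,\Gg;A).$$
In particular, an inner local system $L$ is the transgression of a class in
$H^2(\Gg;A)$ if and only if $\beta(L)=0$ and $\omega(L)=0$.
\end{theorem}

\begin{proof}
The first sequence is \eqref{les}, together with \eqref{identifications} and
Lemma \ref{lemtau}. For the second, apply $\Ext(-,A)$ to
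$$0\to N[2]\to E'_{\leq2}\to E_{\leq2}\to0,$$
where $N[2]$ is $N$ placed in degree $2$. By Lemmas \ref{lembichar} and
\ref{lemext} we get
$$0\to\ILSc(\Gg;A)\to\ILS(\Gg;A)\to\Bi(\Gg;A)\to
\Ext^3(\overline C_{\leq2},A).$$
The map to $\Bi(\Gg;A)$ sends $(\lambda,\mu)$ to $\mu\partial\{a,b\}$, so it
is $-\beta$. The kernel of $\overline C\to\overline C_{\leq2}$ has no
homology in degrees $\leq2$. Hence the last group injects into
$\Ext^3(\overline C,A)=H^4(Q,\Gg;A)$.
\end{proof}

\begin{rem}
In this generality $Q$ cannot be replaced by the topological space of orbits.
Let $\Z^2$ act freely on the circle by rotations, and let $\Gg$ be the action
groupoid. The orbit space is indiscrete, and every inner local system is
trivial. On the other hand $B\Gg$ is a $3$-torus up to homotopy, and
$H^3(\Gg;\R)=H^3(\Z^2;C(S^1))=0$. So $H^2(\Gg;\T)$ maps onto
$H^3(B\Gg;\Z)=\Z$.
\end{rem}

\section{Proper Groupoids}

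\subsection{} We call $\Gg$ \emph{proper} if $\Gg_0$ and $\Gg_1$ are second
countable, locally compact and Hausdorff, $s$ is open, and
$(s,t)\colon\Gg_1\to\Gg_0\times\Gg_0$ is a proper map. The coarse space
$X=\Gg_0/\Gg_1$ is then second countable, locally compact and Hausdorff, and
the projection $\Gg_0\to X$ is open.

Let $\KK$ be the site of compact Hausdorff spaces of cardinality less than a
fixed uncountable strong limit cardinal, with finite jointly surjective
families as covers. A space $Y$ defines a sheaf $S\mapsto C(S,Y)$ on $\KK$.

\begin{lemma}\label{lemorbit}
If $\Gg$ is proper, its orbit sheaf on $\KK$ is the sheaf defined by $X$.
\end{lemma}

\begin{proof}
Let $f\colon S\to X$ be continuous, with $S$ in $\KK$. Since $\Gg_0\to X$ is
an open surjection from a locally compact space, $f(S)$ lies in the image of
a compact set $Y\subset\Gg_0$. Then $S\times_XY\to S$ is a cover in $\KK$ on
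which $f$ lifts to $\Gg_0$.

Now let $f,g\colon S\to\Gg_0$ have the same image in $C(S,X)$. The space
$$\{(p,v)\in S\times\Gg_1\mid s(v)=f(p),\ t(v)=g(p)\}$$
is compact by properness, and it maps onto $S$. On this cover $f$ and $g$ are
joined by an arrow. So the map from the orbit sheaf to $X$ is both an
epimorphism and a monomorphism.
\end{proof}

\begin{theorem}\label{thmproper}
Let $\Gg$ be proper, and let $A$ be $\T$ or a discrete group. Then Theorem
\ref{thmgeneral} holds with $Q$ replaced by the coarse space $X$. In
particular there is an exact sequence
$$H^3(X;\Z)\to H^2(\Gg;\T)\xrightarrow{\tau}\ILSc(\Gg)
\xrightarrow{\omega}H^4(X;\Z)\to H^3(\Gg;\T).$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{thmgeneral} on the site $\KK$, where $Q=X$ by Lemma
\ref{lemorbit}. We must check that the other terms have their usual meaning.
By Proposition \ref{propcomparison}, the cohomology with coefficients in $A$
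of a second countable locally compact Hausdorff space is the same on $\KK$ as
for open covers. This applies to $X$ and to each $\Gg_n$, and so to $\Gg$ by
the spectral sequence of the nerve.

The same statement in degrees $0$ and $1$ says that, on such a space,
principal $A$-bundles and $A$-torsors on $\KK$ form equivalent groupoids. An
inner local system consists of a torsor on $\Ii$ and isomorphisms between its
pullbacks to $\Ii_2$ and to $(\wedge\Gg)_1$, subject to some equations. Hence
$\ILS$, $\ILSc$, $\Ch$ and $\Bi$ are unchanged. So is $\tau$, which on either
site is the restriction of a central extension to $\Ii$.

Finally, $H^n(X;\T)=H^{n+1}(X;\Z)$ for $n\geq1$, because $X$ is paracompact.
\end{proof}

\subsection{} Suppose now that $\Gg$ is a proper Lie groupoid. Averaging with
a Haar system and a cutoff function gives $H^n(\Gg;\R)=0$ for $n>0$
\cite{Tu}, while $H^0(\Gg;\R)=C(X,\R)$. Thus $H^*(X;\R)\to H^*(\Gg;\R)$ is an
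isomorphism, where the coefficients are the continuous real functions. The
relative groups with these coefficients vanish, and so
$$H^n(X,\Gg;\T)\cong H^{n+1}(X,\Gg;\Z).$$
The spaces $\Gg_n$ are manifolds, and $X$ is locally a cone by the
linearization theorem \cite{CS}. For discrete $A$ we may therefore use
singular cochains, and $H^n(X,\Gg;A)$ is the singular cohomology
$H^n(X,B\Gg;A)$ of the mapping cylinder of $\pi\colon B\Gg\to X$ relative to
$B\Gg$. Gerbes on $\Gg$, whether continuous or smooth, are classified by
$H^3(B\Gg;\Z)$. Theorem \ref{thmproper} now reads as follows.

\begin{theorem}\label{thmLie}
Let $\Gg$ be a proper Lie groupoid with coarse space $X$. Then
$$\Ch(\Gg)\cong H^3(X,B\Gg;\Z),\qquad\ILSc(\Gg)\cong H^4(X,B\Gg;\Z),$$
the transgression $\tau$ is the connecting map of the pair $(X,B\Gg)$, and
$$0\to H^4(X,B\Gg;\Z)\to\ILS(\Gg)\xrightarrow{\beta}\Bi(\Gg)\to
H^5(X,B\Gg;\Z)$$
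is exact. Consequently:
\begin{enumerate}
\item A gerbe has trivial inner local system if and only if it is pulled back
from $X$.
\item An inner local system $L$ comes from a gerbe if and only if it is
crossed and $\omega(L)=0$ in $H^4(X;\Z)$.
\item The classes $\omega(L)$ are exactly the elements of the kernel of
$\pi^*\colon H^4(X;\Z)\to H^4(B\Gg;\Z)$.
\end{enumerate}
\end{theorem}

\section{Orbifolds}

\subsection{} From now on $\Gg$ is an orbifold. We first account for the
flatness in Ruan's definition. For transgressed systems the next lemma is due
to Bunke, Schick and Spitzweck \cite{BSS}.

\begin{lemma}\label{lemflat}
An inner local system on $\Gg$ has a unique flat structure for which its
product and action are flat. The map
$\ILS(\Gg;\T^\delta)\to\ILS(\Gg;\T)$ is an isomorphism.
\end{lemma}

\begin{proof}
Here we write $\T$ multiplicatively. Work in a chart $V$ with finite group
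$G$, and let $n$ be a multiple of $|G|$. The $n$-th power of a local section
of $L$ is a function with values in $\T$. Call the section flat if this
function is locally constant. The condition does not depend on $n$, and it
defines a flat structure. This structure is preserved by the action and by
all isomorphisms, and it is the only one for which the product can be flat.

To see that the product is flat, let $H$ be the subgroup generated by
$a,b\in G$. Near a point of $V^H$ choose sections $r_g$ of $L$ for $g\in H$,
and write $r_gr_h=c(g,h)r_{gh}$. The cocycle identity gives
$$c(g,h)^{|H|}=f(g)f(h)f(gh)^{-1},\qquad f(g)=\prod_{h\in H}c(g,h).$$
After dividing each $r_g$ by a local $|H|$-th root of $f(g)$, the cocycle
takes values in the $|H|$-th roots of unity. It is then locally constant, and
the sections $r_g$ are flat.
\end{proof}

Theorem \ref{thmproper} with $A=\T^\delta$, and its naturality in $A$, now
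give the answer for flat gerbes.

\begin{cor}\label{corflat}
There is an isomorphism $\ILSc(\Gg)\cong H^3(X,B\Gg;\T^\delta)$. A crossed
system $L$ comes from a flat gerbe if and only if its image
$\omega^\delta(L)\in H^3(X;\T^\delta)$ vanishes. The class $\omega(L)$ is the
Bockstein of $\omega^\delta(L)$.
\end{cor}

If $\Gg$ is compact then $X$ is a finite polyhedron \cite{MP}, and
$\omega(L)$, being a Bockstein, is torsion. The group $H^4(X;\Z)$ is zero if
$\dim X\leq3$, and it is torsion free if $\Gg$ is closed and oriented of
dimension $4$. So we have:

\begin{cor}\label{corlow}
On a closed orbifold of dimension at most $3$, or a closed oriented orbifold
of dimension $4$, an inner local system comes from a gerbe if and only if it
is crossed.
\end{cor}

\subsection{} In Ruan's original definition \cite[Def.~2.1]{Ruan}, which is
the one used in \cite{LU}, an inner local system is a flat line bundle on
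$\wedge\Gg$ for which certain isomorphisms exist, and these isomorphisms are
not specified. To cover this case we decide which flat line bundles on
$\wedge\Gg$ are transgressed.

The loops $a$ form a natural automorphism of the functor $\wedge\Gg\to\Gg$.
This gives a map $\ev\colon S^1\times B{\wedge}\Gg\to B\Gg$ such that
$\pi\circ\ev$ does not depend on the first coordinate. Hence $\ev$ extends
canonically to a map of pairs $(D^2,S^1)\times B{\wedge}\Gg\to(X,B\Gg)$. Let
$$\sw\colon H_1(B{\wedge}\Gg;\Z)\to H_3(X,B\Gg;\Z)$$
send $z$ to the image of $[D^2]\times z$. In words, a loop in the twisted
sectors sweeps out a torus in $B\Gg$, and this torus bounds a solid torus in
$X$. Write $j\colon H_3(X;\Z)\to H_3(X,B\Gg;\Z)$ for the natural map.

\begin{theorem}\label{thmholonomy}
Let $\Gg$ be a compact orbifold, and let $L$ be a flat unitary line bundle on
$\wedge\Gg$ with holonomy $h\colon H_1(B{\wedge}\Gg;\Z)\to\T$. Then $L$ is
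the underlying flat bundle of
\begin{enumerate}
\item a crossed inner local system if and only if $h$ vanishes on $\ker\sw$;
\item the transgression of a gerbe if and only if $h$ vanishes on
$\sw^{-1}\big(j(\mathrm{Tors}\,H_3(X;\Z))\big)$;
\item the transgression of a flat gerbe if and only if $h$ vanishes on
$\sw^{-1}\big(j(H_3(X;\Z))\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{corflat}, crossed systems correspond to homomorphisms
$\chi\colon H_3(X,B\Gg;\Z)\to\T$. We claim that the system corresponding to
$\chi$ has holonomy $\chi\circ\sw$, up to a universal sign.

The generators $\gen a$, $\gen{a;v}$, $\gen{a;v,w}$ span a subcomplex of $E$.
Up to signs and a shift by one, it is the chain complex of $\wedge\Gg$ in
degrees $\leq2$. By \eqref{operations}, restricting a cocycle to this
subcomplex amounts to forgetting the product. On these generators $\phi$ is
the shuffle product with the $1$-simplex of $S^1=\Delta^1/\partial\Delta^1$,
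followed by the simplicial map $\ev$. Now this shuffle product identifies the
shifted chains of $\wedge\Gg$ with the homotopy fibre of the projection from
the chains of $S^1\times\wedge\Gg$ to the chains of $\wedge\Gg$. Likewise
$\overline C$ is the homotopy fibre of $C\to\Z[X]$. So the restriction of
$\phi$ is the map induced by $\ev$ on relative chains, and forgetting the
product is the slant product with $[D^2]$. This proves the claim.

We have $\omega^\delta=\chi\circ j$ in
$H^3(X;\T^\delta)=\Hom(H_3(X;\Z),\T)$. As $H_3(X;\Z)$ is finitely generated,
the Bockstein of this class is zero exactly when $\chi\circ j$ vanishes on
the torsion subgroup. Thus in each of the three cases we are asking for a
$\chi$ with $\chi\circ\sw=\pm h$ that vanishes on a given subgroup $W$,
namely $0$, $j(\mathrm{Tors}\,H_3)$ or $j(H_3)$. Since $\T$ is divisible,
such a $\chi$ exists if and only if $h$ vanishes on $\sw^{-1}(W)$.
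\end{proof}

\subsection{} The conditions that we have found are all distinct, already for
quotients of tori. Let $\Tt=[T^n/\pm1]$ with $n\geq2$, and let
$\Gg=\Tt\times T^k$ with $k\geq1$.

\begin{proposition}\label{proptori}
The orbifold $\Gg$ has $2^{(k+1)2^n}$ inner local systems, and their
underlying flat bundles are pairwise non-isomorphic. Of these systems,
$2^{k2^n}$ are crossed, $2^{k(1+n+\binom n2)}$ come from gerbes, and
$2^{k(1+n)}$ come from flat gerbes.
\end{proposition}

\begin{proof}
Consider any involution of a manifold, with fixed set $F$. An inner local
system on the quotient is a line bundle on $F$ with a trivialization of its
square, together with a locally constant sign by which the involution acts.
The sign is the defect. So $\ILS=H^1(F;\Z/2)\oplus H^0(F;\Z/2)$, and $\ILSc$
is the first summand. This group injects into the group of flat bundles on
the twisted sector $F\times B(\Z/2)$. In our case $F$ consists of $2^n$
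copies of $T^k$, which gives the first two numbers.

Let $X_0$ be the coarse space of $\Tt$, and identify the fixed set in $T^n$
with $\mathbb F_2^n$. By Theorem \ref{thmLie} we have
$H^4(X_0,B\Tt;\Z)=\ILSc(\Tt)=0$, and $H^3(X_0,B\Tt;\Z)=\Ch(\Tt)$ is the group
of functions $\mathbb F_2^n\to\mathbb F_2$. The lower relative groups vanish,
because $\overline C$ starts in degree $1$ and $\Ch(\Tt;\Z)=0$. By the
K\"unneth formula, $\tau$ is the projection of $H^3(B\Gg;\Z)$ onto
$H^2(B\Tt;\Z)\otimes H^1(T^k;\Z)$, followed by
$$e\otimes1\colon H^2(B\Tt;\Z)\otimes H^1(T^k;\Z)\to
\Ch(\Tt)\otimes H^1(T^k;\Z).$$
Here $e$ records the signs of an equivariant line bundle at the fixed points.

The flat gerbes give exactly the torsion classes of $H^3(B\Gg;\Z)$. The
torsion classes of $H^2(B\Tt;\Z)$ come from the characters of
$\Z^n\rtimes\{\pm1\}$, and $e$ maps them onto the affine functions. This
gives the last number.

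It remains to show that the image of $e$ consists of the polynomials of
degree at most $2$, a group familiar from the Kummer lattice. On an elliptic
curve, the bundle $\mathcal O(p)$ of a fixed point $p$ has a linearization
with sign $-1$ at $p$ alone. Its pullbacks under the coordinate projections
$T^n\to T^2$ give the monomials $x_ix_j$.

Conversely, restrict an equivariant line bundle to a $3$-torus obtained by
setting $n-3$ coordinates equal to $0$ or $1/2$. Remove small balls around
the eight fixed points and divide by the involution. We get a line bundle on
a compact $3$-manifold bounded by eight projective planes. Its first Chern
class modulo $2$ is non-zero on exactly those planes where the sign is $-1$,
so their number is even. Hence a function in the image of $e$ has sum zero on
every $3$-dimensional face of the cube $\mathbb F_2^n$. The coefficient of
$\prod_{i\in S}x_i$ in a function is the sum of its values on
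$\mathbb F_2^S$, and for $|S|\geq3$ this set is a disjoint union of such
faces. So the degree is at most $2$.
\end{proof}

For $n=4$ and $k=2$ we have the Calabi--Yau product of a Kummer orbifold and
an elliptic curve, and the four numbers are $2^{48}$, $2^{32}$, $2^{22}$ and
$2^{10}$. The cases $(n,k)=(3,1)$ and $(4,1)$ show that Corollary
\ref{corlow} fails for non-orientable $4$-orbifolds and for oriented
$5$-orbifolds.

\subsection{} We end by showing that the obstruction $\omega$ can be any
torsion class.

\begin{theorem}\label{thmrealization}
Let $K$ be a finite connected simplicial complex. There is an effective
complex orbifold $\Gg=[M/\Gamma]$, with $\Gamma$ finite abelian, whose coarse
space is homotopy equivalent to $K$ and for which $\omega$ induces an
isomorphism
$$\ILSc(\Gg)/\operatorname{im}\tau\;\cong\;\mathrm{Tors}\,H^4(K;\Z).$$
\end{theorem}

\begin{proof}
Choose $n\geq2$ that kills the torsion of $H^4(K;\Z)$, and put $R=\Z/n$.
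Write $c_*$ for simplicial chains with coefficients in $R$. Let
$\Gamma\subset c_1(K)$ be the group of $1$-cycles, and fix a vertex $x_0$.

For a closed simplex $\sigma$ of $K$ we define a groupoid
$\widetilde\Ff(\sigma)$. Its objects are the pairs $(y,\gamma)$, where $y$ is
a vertex of $\sigma$ and $\gamma\in c_1(K)$ satisfies $\partial\gamma=y-x_0$.
There is one arrow $(y,\gamma)\to(y',\gamma')$ if
$\gamma'-\gamma\in c_1(\sigma)$, and there is none otherwise. The group
$\Gamma$ acts freely by addition to $\gamma$. The quotient $\Ff(\sigma)$ has
the vertices of $\sigma$ as objects, and its arrows $y\to y'$ are the chains
$\gamma\in c_1(\sigma)$ with $\partial\gamma=y'-y$. It is connected, so
$\Gamma$ is transitive on $P(\sigma)=\pi_0\widetilde\Ff(\sigma)$.

These constructions are functorial for inclusions of simplices. Let
$Y=\operatorname{hocolim}_\sigma P(\sigma)$, that is, the order complex of
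the poset $\bigsqcup_\sigma P(\sigma)$. By transitivity, $Y/\Gamma$ is the
barycentric subdivision of $K$. Since $\widetilde\Ff(\sigma)\to P(\sigma)$ is
an equivalence and $\Gamma$ acts freely on its source, the map
$\pi\colon Y\times_\Gamma E\Gamma\to K$ is equivalent to
$$\operatorname{hocolim}_\sigma B\Ff(\sigma)\to
\operatorname{hocolim}_\sigma\mathrm{pt}.$$

We claim that $\pi^*$ vanishes on $H^q(K;R)$ for $q\geq2$. For a functor
$\Phi$ from simplices to chain complexes, let $h\Phi$ be the total complex of
$\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_p}\Phi(\sigma_0)$. Let
$\Phi(\sigma)$ be the chains of the nerve of $\Ff(\sigma)$ with coefficients
in $R$. There is a natural chain map $\Phi(\sigma)\to c_*(\sigma)$ which
sends a vertex to itself, sends an arrow $\gamma$ to the chain $\gamma$, and
is zero in degrees $\geq2$. It commutes with the augmentations, so $\pi$ is
given on chains by
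$$h\Phi\to hc_*\to hR.$$
The second map is a quasi-isomorphism, since simplices are contractible. The
map $hc_*\to c_*(K)$, which is the inclusion for $p=0$ and zero for $p>0$, is
also a quasi-isomorphism, since the simplices containing a given one form a
poset with a least element. These complexes are free over $R$ and bounded
below, so both maps are homotopy equivalences. But the composite
$h\Phi\to hc_*\to c_*(K)$ is zero in degrees $\geq2$. This proves the claim.

Every torsion class in $H^4(K;\Z)$ is the Bockstein of a class in
$H^3(K;R)$, and so lies in the kernel of $\pi^*$. That kernel contains only
torsion, since $\pi$ is a rational cohomology isomorphism.

Finally, embed $Y$ piecewise linearly and equivariantly in a faithful complex
representation of $\Gamma$, for instance the sum of the regular
representation and the permutation representation on the vertices of $Y$. Let
$M$ be an invariant open regular neighbourhood of $Y$. It deformation
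retracts equivariantly onto $Y$, and Theorem \ref{thmLie}(3) applied to
$[M/\Gamma]$ completes the proof.
\end{proof}

\begin{rem}
Closed examples follow by doubling. Let $M'$ be the double of a compact
invariant neighbourhood of $Y$ in $M$ with smooth boundary. Then $Y$ is an
equivariant retract of $M'$. So $H^4(K;\Z)$ is a direct summand of
$H^4(M'/\Gamma;\Z)$, and all its torsion classes are obstructions on the
closed oriented orbifold $[M'/\Gamma]$.
\end{rem}

\section{Appendix}

\subsection{} We compare the cohomology $H^*_\KK$ on the site $\KK$ with
ordinary sheaf cohomology. An open cover of a space $Y$ is an epimorphic
family of sheaves on $\KK$, because an open cover of a compact Hausdorff
space has a finite closed refinement. So there is a morphism of topoi
$\alpha$, natural in $Y$, from sheaves on $\KK$ over $Y$ to sheaves on $Y$.
We use the following two results, for $S$ in $\KK$.
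\begin{itemize}
\item The map $H^n(S;\Z)\to H^n_\KK(S;\Z)$ is an isomorphism for all $n$
(Dyckhoff \cite{Dyckhoff}; see \cite[Thm.~3.2]{Scholze}).
\item For $\R$ with its usual topology, $H^n_\KK(S;\R)=0$ for $n>0$ and
$H^0_\KK(S;\R)=C(S,\R)$ (Clausen and Scholze \cite[Thm.~3.3]{Scholze}).
\end{itemize}

\begin{proposition}\label{propcomparison}
Let $Y$ be second countable, locally compact and Hausdorff, and let $A$ be
$\T$ or a discrete abelian group. Then $H^n(Y;A)\to H^n_\KK(Y;A)$ is an
isomorphism for all $n$.
\end{proposition}

\begin{proof}
Suppose first that $Y$ is compact. Both theories then commute with filtered
colimits of coefficients. The first result above therefore gives the case of
free abelian groups, and a two-term free resolution gives all discrete
groups. The sequence $0\to\Z\to\R\to\T\to0$ is exact in both topologies, so
the two results and the five lemma give the case $A=\T$.

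In general, $\alpha_*A$ is the sheaf of continuous $A$-valued functions,
since $Y$ is compactly generated. The stalk of $R^n\alpha_*A$ at $y$ is the
colimit of $H^n_\KK(U;A)$ over the open neighbourhoods $U$ of $y$. Open and
compact neighbourhoods are cofinal in each other. By the compact case, this
stalk is thus the colimit of the groups $H^n(U;A)$, which is zero for $n>0$.
The Leray spectral sequence of $\alpha$ finishes the proof.
\end{proof}

\end{document}
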